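# ${\cal O}(\alpha_s^3)$ Contributions to the flavour asymmetry sum rule in $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the order $\alpha_s^3$ correction to the first moment of the coefficient function of the asymmetric fragmentation function, for which only a conjecture by Rijken and van Neerven was available. Conformal symmetry reduces the problem to the Gross–Llewellyn Smith sum rule and a two-loop term of order $\epsilon$, which we evaluate analytically. All rational numbers cancel, as conjectured. The conjectured expression is nevertheless incorrect: the true one is linear in the coefficients $\beta_0,\beta_1$ up to a $\beta_0^2$ term, and contains $\zeta(2)$ and $\zeta(4)$. For five flavours the correction is $-114.8\,(\alpha_s/\pi)^3$.

---

Parity violation in the reaction

$$e^+e^-\to\gamma,Z\to H+X \tag{1}$$

produces a term proportional to $\cos\theta$ in the angular distribution of the hadron $H$ around the electron beam. In the notation of [1] it is described by

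$$\frac{d\sigma_A^H}{dx}=\sum_fA_f(Q^2)\,\big(D_f^H-D_{\bar f}^H\big)\otimes\mathbb C_{A,q}^{\rm NS},\tag{2}$$

and it was first measured by OPAL [2]. Weighting $H$ with a conserved charge, summing over species and integrating over $x$ gives the flavour asymmetry sum rule [1]. Its perturbative content is

$$S=\int_0^1dz\,\mathbb C_{A,q}^{\rm NS}(z,1).\tag{3}$$

The same quantity governs the one-point charge correlator. This has recently been extracted from DELPHI data [3] and proposed as a way to measure heavy quark asymmetries [4].

On the theoretical side, Rijken and van Neerven [5] computed $\mathbb C_{A,q}^{\rm NS}$ to second order (see also [6]) and found

$$S=1-12\zeta_3\beta_0C_F\,a^2+c_{A,q}^{(3)}a^3+\dots,\qquad a=\frac{\alpha_s(Q^2)}{4\pi}.\tag{4}$$

They conjectured that $c_{A,q}^{(3)}$ consists of the $\zeta_3$ and $\zeta_5$ terms of the ratio $R=\sigma_{\rm tot}/\sigma^{(0)}$. Since then the transverse and longitudinal coefficient functions for photon exchange have been obtained to third order [7]. It has also been understood that in a conformal theory the asymmetry is fixed by the axial anomaly [8], so that the QCD corrections are proportional to the beta-function [3]. This constrains $c_{A,q}^{(3)}$ but does not determine it, and we know of no calculation of this coefficient.

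Here we calculate it in massless QCD. We use the conformal invariance of QCD in $d=4-2\epsilon$ dimensions at its critical point [9], a method applied to Compton amplitudes in [10] and to collider correlators in [11]. It relates $S$ to a deep inelastic sum rule, in the spirit of Crewther's relation [12,13].

We work in the $\overline{\rm MS}$ scheme with $\mu^2=|q^2|=1$ and write $\bar x=1-x$. The colour structures are $C_F$, $C_N=C_F-C_A/2$ and $\beta_0=\frac{11}3C_A-\frac43T_fn_f$. Further $\beta_1=\frac{34}3C_A^2-(\frac{20}3C_A+4C_F)T_fn_f$, and the critical point is the zero of

$$\hat\beta=\epsilon+\beta_0a+\beta_1a^2+\dots\tag{5}$$

We first treat the graphs in which both currents are attached to the line of the detected quark. We let the current create a $u\bar d$ pair and count $u$ minus $\bar u$.

Let $\mathcal T$ and $\mathcal S$ be the first moments of the timelike and deep inelastic partonic structure functions in $d$ dimensions, normalized to the transverse Born term. They are finite because the counted charge is conserved. The labels $VV$, $VA$, $AA$ refer to transverse vector and axial currents, and $L$ to longitudinal vector currents. The axial current is $A=ZA_0$ in Larin's prescription [14], with $Z=1-4C_Fa+\dots$. Its anomalous dimension, $-8\epsilon C_Fa+\dots$, vanishes at $\epsilon=0$ to all orders.

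At $\epsilon=0$ the channels $AA$ and $VV$ coincide, $\mathcal T_{VA}=S$, and $\mathcal S_{VA}=G$ is the non-singlet Gross–Llewellyn Smith coefficient [15]. In any dimension charge conservation gives

$$\mathcal T_{VV}+\mathcal T_L=R,\qquad \mathcal S_{VV}+\mathcal S_L=1.\tag{6}$$

At the critical point $\mathcal T$ and $\mathcal S$ are two limits of one three-point function. Let $n$ be the light-like direction of the detected quark and $u=n\cdot x$. The charge flux is $\int du\,\mathcal J(u)$, where $\mathcal J$ is the conserved current at null infinity [8]. The conformal transformations of $u$ form the $SL(2)$ subgroup of a Schrödinger group (cf. [16]). Under it $\mathcal J$ is primary with weight $2-\epsilon$. The transverse currents, taken at fixed $n\cdot q$ and $q_\perp=0$, are primary with weights $1-\epsilon/2+\gamma_i/2$, where $\gamma_i$ are their anomalous dimensions. With $\gamma=\gamma_1+\gamma_2$ and $\delta=(\gamma_1-\gamma_2)/2$ it follows that

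$$\langle O_1(u_1)\mathcal J(u)O_2(u_2)\rangle=\frac{C}{(u_1-u_2)^{\gamma/2}(u_1-u)^{2-\epsilon+\delta}(u-u_2)^{2-\epsilon-\delta}}.\tag{7}$$

Integrating over $u$ and Fourier transforming gives $\mathcal T\propto C/\Gamma(3-2\epsilon+\gamma/2)$. For $u\to\infty$ the operator product $O_1O_2$ reduces to the conserved current. Its coefficient is $\mathcal S$, and its two-point function is proportional to $R$, so that $R\,\mathcal S\propto C\,\Gamma(1-\gamma/2)$. The dependence on $\delta$ is of second order, and the free theory fixes the normalization. Hence

$$\mathcal T=\lambda R\,\mathcal S,\qquad\lambda=1-\tfrac12\gamma\,[\psi(3-2\epsilon)-\psi(1)]+{\cal O}(\gamma_i^2).\tag{8}$$

A power series in $a$ and $\epsilon$ that vanishes on $\hat\beta=0$ is divisible by $\hat\beta$. Away from the critical point we therefore have $\mathcal T/R-\lambda\mathcal S=\hat\beta\,\eta$, with $\eta={\cal O}(a)$ regular in $\epsilon$. From (6), $\eta_L=-\eta_{VV}$. At $\epsilon=0$ this gives

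$$S=R\,\big[G-(\beta_0a+\beta_1a^2+\dots)(h_1a+h_2a^2+\dots)\big],\qquad h_1a+h_2a^2+\dots=\eta_L+\eta_{VV}-\eta_{VA}.\tag{9}$$

The three-loop term thus needs only $h_2$, which also appears at two loops in order $\epsilon$.

To extract it we use two channels without a Born term. One is $L$. The other is the helicity flip channel $F=2J_-J_-$, built from the transverse current $J_-=(V-A_0)/2$. Let $s$ be the mass squared of $X$ and $r=q^2/s$. The bare structure functions are

$$\begin{aligned}\hat S_L&=4ab\,x\,s^{-\epsilon}\big[1+as^{-\epsilon}f_L(r)\big],&\hat T_L&=\frac{2ab}{1-\epsilon}z^{-2\epsilon}s^{-\epsilon}\big[1+as^{-\epsilon}{\rm Re}f_L(r)\big],\\ \hat S_F&=2ab\,\bar x\,s^{-\epsilon}\big[1+as^{-\epsilon}f_F(r)\big],&\hat T_F&=2ab\,\bar z\,z^{-2\epsilon}s^{-\epsilon}\big[1+as^{-\epsilon}{\rm Re}f_F(r)\big].\end{aligned}\tag{10}$$

Here $b=C_F(1-\epsilon)e^{\epsilon\gamma_E}\Gamma(1-\epsilon)/\Gamma(2-2\epsilon)$. In the spacelike case $s=\bar x/x$ and $r=-x/\bar x$, and in the timelike case $s=\bar z$ and $r=1/\bar z$. We omit a two-loop delta-function that is common to both processes and cancels below.

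Consider $\mathcal E=\sum_{L,F}(\mathcal T/R-\mathcal S)$, expanded in the bare coupling. At one loop (10) gives

$$\mathcal E^{(1)}=\epsilon h_1(\epsilon),\qquad h_1(\epsilon)=b\Big[\frac{21}2+\Big(\frac{149}4-9\zeta_2\Big)\epsilon+\dots\Big].\tag{11}$$

So $h_1=\frac{21}2C_F$, of which $\frac92C_F$ comes from $F$. At two loops we write $F=\frac12(VV-2Z^{-1}VA+Z^{-2}AA)$ and renormalize the coupling, with the result

$$\mathcal E^{(2)}=2\beta_0h_1(\epsilon)+\epsilon\,(h_2+48C_F^2)+{\cal O}(\epsilon^2).\tag{12}$$

Of the 48, an amount 18 comes from $Z^{-1}$ multiplying $\frac92C_F$. The remaining 30 comes from $(\lambda_{VA}-1)(Z^{-2}\mathcal S_{AA}-Z^{-1}\mathcal S_{VA})=6\epsilon C_Fa\cdot5C_Fa$.

Most of the two-loop calculation can be avoided. We use light-front perturbation theory [17] with time $u$, gauge $n\cdot A=0$ and Hamiltonian $\mathcal H$. The detected quark then carries only light-front energy. It couples through a vertex $\Omega$ that turns a $u$-quark into a gluon, or a gluon into a $\bar u$, with amplitude $y^{-1/2}$ at unchanged momentum fraction $y$. This vertex is familiar from small-$x$ helicity evolution [18].

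The current creates the wave function $\sqrt{y\bar y}$ for $L$ and $y\rho^+$ for $F$. Here $y$ refers to the $u$-quark, $\rho=k_\perp/\sqrt{y\bar y}$ and $\rho^+=\rho_1+i\rho_2$. We set $k=0$ for $L$ and $k=1$ for $F$. The amplitude satisfies

$$(s-q^2)\Big\langle X\Big|\Omega\frac1{\mathcal H-q^2}\Big|J\Big\rangle=\langle X|\Omega|J\rangle+\Big\langle X\Big|[\mathcal H,\Omega]\frac1{\mathcal H-q^2}\Big|J\Big\rangle,\tag{13}$$

and squaring it gives $f=f_{\rm con}+2f_{\rm int}+f_{\rm pole}$. The first term is independent of $r$.

The last term involves only tree amplitudes with three partons in $X$. Each is a sum over the choice of spectator of terms $\kappa^i(\rho^j)^k/(\rho^2-q^2)$, with coefficients depending on the momentum fractions. The Jacobi momenta $\rho,\kappa$ obey $\rho^2+\kappa^2=s$, and a change of spectator rotates this sphere. Expanding in spherical harmonics therefore yields

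$$f_{\rm pole}=\sum_lw_l\,q_l(r)^2,\qquad q_l(r)=\int_0^1dt\,\frac{t^{k-\epsilon}\,\bar t^{\,1-\epsilon}P_l(t)}{t-r},\tag{14}$$

where $P_l$ are the Jacobi polynomials for this weight and $w_l$ is independent of $r$.

For $F$ the weight is symmetric, so $f_{\rm pole}$ is even under $r\to1-r$. For $L$ the differentiation formula of the Jacobi functions gives $(r\partial_r+\epsilon)q_l(r)\propto q_l(1-r)$, so $(r\partial_r+2\epsilon)f_{\rm pole}$ is even. Consequently $f_{\rm con}$ and $f_{\rm pole}$ are annihilated by

$$\begin{aligned}\Delta_L[f]&=\frac2{1-\epsilon}\int_0^1dz\,(z\bar z)^{-2\epsilon}\big[{\rm Re}f(1/\bar z)-2z\,f(-z/\bar z)\big],\\ \Delta_F[f]&=2\int_0^1dz\,(z\bar z)^{-2\epsilon}\,\bar z\,\big[{\rm Re}f(1/\bar z)-f(-z/\bar z)\big].\end{aligned}\tag{15}$$

For $L$ this follows after a partial integration. The subtracted terms in (15) are deep inelastic moments at $N=1-4\epsilon$, so that

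$$\mathcal E^{(2)}=\frac{\hat S_L^{(2)}(1-4\epsilon)}{1-\epsilon}-\hat S_L^{(2)}(1)+\hat S_F^{(2)}(1-4\epsilon)-\hat S_F^{(2)}(1)-R^{(1)}\hat T^{(1)}+2b\sum_{L,F}\Delta[f_{\rm int}].\tag{16}$$

Here $\hat T^{(1)}=b(3+\frac{23}2\epsilon)$ is the summed one-loop first moment, and $R^{(1)}=C_F[3+(\frac{45}2-24\zeta_3)\epsilon]$.

The differences in (16) require only four-dimensional two-loop results. Mass factorization gives

$$\hat S^{(2)}(N)=\frac{\beta_0-P(N)}\epsilon\,\hat S^{(1)}(N)+c^{(2)}(N)+{\cal O}(\epsilon),\qquad P(N)=C_F\Big[3+\frac2{N(N+1)}-4S_1(N)\Big].\tag{17}$$

We need the odd-moment coefficient functions $c_L$ and $c_F=c_2-c_L-c_3$ [19,20]. Since $J_-$ contains $A_0$, the finite part for $F$ is $c_F^{(2)}+4C_Fc_F^{(1)}$, with $c_F^{(1)}=2C_F\bar x$. In our colour basis

$$\begin{aligned}\frac{c_L^{(2)}}{C_F}={}&C_F\Big\{8x\Big[{\rm Li}_2(x)+\ln^2\frac x{\bar x}-3\zeta_2\Big]-8\ln x+(8-4x)\ln\bar x+12-\frac{130}3x\Big\}\\&+C_N\Big\{16x(\Psi-2\Xi)+32\Big(\frac1x-x-2x^2\Big)\Phi+32x^2(\ln^2x-2\zeta_2)\\&\qquad+48x\ln x+32x\ln\bar x+80-\frac{248}3x\Big\}+\beta_0\Big\{4x\ln\frac{x^2}{\bar x}-4+\frac{50}3x\Big\},\\[1ex]\frac{c_F^{(2)}}{C_F}={}&C_F\Big\{\bar x\Big[4\ln^2\bar x-12\ln x\ln\bar x+4\ln^2x-2\ln\bar x-4{\rm Li}_2(\bar x)-8\zeta_2-\frac{35}3\Big]-(8+4x)\ln x\Big\}\\&+C_N\Big\{16\bar x\,\Xi+8(1+x)\Psi+16\Big(1+x-x^2-\frac1x\Big)\Phi+8(1-x^2)(2\zeta_2-\ln^2x)\\&\qquad+\bar x\Big(24\ln x-48\ln\bar x+\frac{92}3\Big)\Big\}+2\beta_0\,\bar x\Big\{\ln\frac{x^2}{\bar x}+\frac{19}6\Big\}.\end{aligned}\tag{18}$$

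The three special functions are

$$\begin{aligned}\Phi&={\rm Li}_2(-x)+\ln x\ln(1+x),\\ \Xi&=-\zeta_3+\int_0^xdt\Big[\frac\Phi t+\frac{\ln^2t-2\zeta_2}{2\bar t}\Big],\\ \Psi&=-2\zeta_3+\int_0^xdt\Big[\frac{4\Phi+2\zeta_2-\ln^2t}{1+t}-\frac{2\Phi}t\Big].\end{aligned}\tag{19}$$

With a prime denoting $d/dN$, partial integration yields at $N=1$

$$\begin{aligned}c_L^{(2)}/C_F&=-\tfrac{29}3C_F-\tfrac43C_N+\tfrac{16}3\beta_0,\\ c_L^{(2)\prime}/C_F&=(\tfrac13-8\zeta_3)C_F+(-\tfrac{20}3-16\zeta_2+16\zeta_3+44\zeta_4)C_N+(2\zeta_2-\tfrac{13}6)\beta_0,\\ c_F^{(2)\prime}/C_F&=(-1-6\zeta_2-4\zeta_3)C_F+(-\tfrac43+24\zeta_2+16\zeta_3-22\zeta_4)C_N+(\zeta_2+\tfrac14)\beta_0.\end{aligned}\tag{20}$$

It remains to calculate $f_{\rm int}$. It contains one vertex $[\mathcal H,\Omega]$ and one ordinary vertex. We call a graph type I if the commutator acts first and type II otherwise. After taking the discontinuity in $s$, the two types lead respectively to

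$$\mathcal A_v=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^{1/v}dt\,\frac{t^{k-\epsilon}(1-vt)^{-\epsilon}}{t-r},\qquad\mathcal B_v=e^{\epsilon\gamma_E}\Gamma(\epsilon)(v-r)^{-\epsilon}.\tag{21}$$

If both vertices have the same spectator, the transverse integral is a tadpole and $v=1$. The self-energy of the $\bar d$ cancels in the commutator. With $B$ the Euler beta-function we obtain

$$f_{\rm int}=4B(1+k-2\epsilon,2-k-\epsilon)\big[(\Sigma_g-\Sigma_v)\mathcal A_1+(\Sigma_v-\Sigma_q)\mathcal B_1\big]+f_{\rm ex}+f_{\rm rest}.\tag{22}$$

The gluon and quark self-energies and the correction to $\Omega$ are averages with weight $(\xi\bar\xi)^{-\epsilon}$:

$$\begin{aligned}\Sigma_g&=\Big\langle C_A\Big(\frac{\bar\xi}\xi+\frac\xi{\bar\xi}+\xi\bar\xi\Big)+n_fT_f\Big(1-\frac{2\xi\bar\xi}{1-\epsilon}\Big)\Big\rangle,\\ \Sigma_q&=C_F\Big\langle\frac{1+\bar\xi^2}\xi-\epsilon\xi\Big\rangle,\\ \Sigma_v&=\Big\langle\frac{C_A}2\Big(\frac{1+\bar\xi^2}\xi+\frac1{\bar\xi}\Big)+C_N\Big(\frac{\bar\xi^2}\xi-\epsilon\Big)\Big\rangle.\end{aligned}\tag{23}$$

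To order $\epsilon$ this gives

$$\begin{aligned}\Sigma_g-\Sigma_v&=C_F\big(-\tfrac1\epsilon+\tfrac72-\tfrac43\epsilon\big)+C_N\big(\tfrac2\epsilon-4+\tfrac73\epsilon\big)-\tfrac12\beta_0\big(1-\tfrac13\epsilon\big),\\ \Sigma_v-\Sigma_q&=C_F\big(-\tfrac1\epsilon+2+\tfrac12\epsilon\big)+C_N\big(\tfrac2\epsilon-4-\epsilon\big).\end{aligned}\tag{24}$$

The integrals (15) of these terms reduce to gamma-functions, for $\mathcal A_1$ by Gauss' formula. Their expansions are

$$\begin{aligned}\Delta[\mathcal A_1]&=-\tfrac32(2-k)\big(1+\tfrac{15}2\epsilon\big),\\ \Delta[\mathcal A_1+\mathcal B_1]&=-(2-k)\big[(\tfrac12+4\zeta_2)\epsilon+(\tfrac{19}4+14\zeta_2+6\zeta_3)\epsilon^2\big].\end{aligned}\tag{25}$$

In $f_{\rm ex}$ the two vertices have different spectators, with fractions $y_1$ and $y_2$, and a parton with $y_3=1-y_1-y_2$ is exchanged. Put $m=y_1y_2/(\bar y_1\bar y_2)$. The Jacobi momenta of the second vertex are $\rho'=\sqrt m\,\rho+\sqrt{\bar m}\,\kappa$ and $\kappa'=\sqrt m\,\kappa-\sqrt{\bar m}\,\rho$.

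The numerator $\mathcal N$ is $\kappa\cdot\kappa'$ for $L$. For $F$ it is $\kappa\cdot\kappa'\,\rho\cdot\rho'\mp\bar m(\rho\wedge\kappa)^2$, with the upper sign for type I. With $D=1-mv$, one Feynman parameter and a partial integration give

$$\int\frac{d^{2-2\epsilon}\kappa}{\pi^{1-\epsilon}}\frac{\mathcal N}{(\rho'^2-E)(\rho^2+\kappa^2-E)}=-\bar m^\epsilon\,\Gamma(\epsilon)\int_0^1\frac{dv}{D^\epsilon}(v\rho^2-E)^{-\epsilon}\times\begin{cases}\sqrt m\,\epsilon/D&L\\ \rho^2(\epsilon/D+1-2\epsilon)&F,\ {\rm I}\\ \rho^2\,\epsilon/D&F,\ {\rm II}\end{cases}\tag{26}$$

up to a $\rho$-independent term for $L$. For type I, $E=s$. For type II, $E=q^2$ and primed and unprimed momenta are interchanged. Therefore

$$f_{\rm ex}=\frac4{B(1-\epsilon,1-\epsilon)}\int\frac{dy_1dy_2}{(y_1\bar y_1y_2\bar y_2)^\epsilon}\int_0^1\frac{dv}{D^\epsilon}\Big[\frac\epsilon D\big(u_{\rm I}\mathcal A_v+u_{\rm II}\mathcal B_v\big)+k(1-2\epsilon)u_{\rm I}\mathcal A_v\Big].\tag{27}$$

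The weights $u$ are products of the two vertices, the colour factor, the two wave functions and, for $L$, the factor $\sqrt m$ in (26). An ordinary vertex with parent fraction $Y$ contributes $Y^{-1/2}$ times the square root of the helicity splitting function. As an example of the commutator, $u\to g^a(\bar\xi)g^b(\xi)$ has the amplitudes $T^aT^b\,(0,-\xi\bar\xi,\xi^2)/(Y\sqrt{\xi\bar\xi})$ for helicities $(++,+-,-+)$. There are six graphs:

| Type | Splitting; merging | $u$ for $L$ | $u$ for $F$ |
|---|---|---|---|
| I | $u\to gg$; $g\bar d\to\bar d$ | $\dfrac{y_1y_2(y_3C_F+y_2C_N)}{\bar y_1^2y_3}$ | $\dfrac{y_2(y_3C_F+y_2C_N)}{\bar y_1y_3}$ |
| I | $u\to d\bar d$; $d\bar d\to g$ | $-C_N\dfrac{y_1y_2y_3^2}{\bar y_1^2\bar y_2^2}$ | $C_N\dfrac{y_3^2}{\bar y_1\bar y_2}$ |
| I | $\bar d\to\bar d\bar u$; $u\bar u\to g$ | $C_N\dfrac{y_1^2y_2}{\bar y_2^2y_3}$ | $C_N\dfrac{y_1^2}{\bar y_2y_3}$ |
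| II | $\bar d\to\bar dg$; $ug\to g$ | $\dfrac{y_2^2}{\bar y_1}\Big(\dfrac{C_N}{y_3}-\dfrac{C_F}{\bar y_2}\Big)$ | $\dfrac{y_2}{\bar y_1}\Big(\dfrac{\bar y_2C_N}{y_3}-C_F\Big)$ |
| II | $\bar d\to\bar dg$; $u\bar d\to\bar d$ | $C_N\dfrac{y_3^2}{\bar y_1\bar y_2}$ | $-C_N\dfrac{y_3^2}{\bar y_1\bar y_2}$ |
| II | $u\to ug$; $u\bar d\to\bar d$ | $C_N\dfrac{y_1^2}{\bar y_2y_3}$ | $C_N\dfrac{y_1\bar y_1}{\bar y_2y_3}$ |

At $\epsilon=0$, $\Delta_F$ annihilates both $\int dv\,\mathcal A_v$ and $\int dv\,\mathcal B_v$. Hence $\Delta$ applied to the $v$-integral in (27) is of order $\epsilon$. Four-dimensional weights therefore suffice, except at the poles $y_3=0$.

These poles have equal residues for the two types. At $m=1$ the spectral density in $r$ of the summed $v$-integral is the integral of a total derivative. It gives a multiple of $\mathcal B_0$ for $L$ and a constant for $F$. The ${\cal O}(\epsilon)$ spin dependence of the residue for $F$ multiplies $\int dv\,\bar v^{-\epsilon}(\mathcal A_v-\mathcal B_v)$, which is also a constant. We may therefore subtract the value at $m=1$. This turns $1/\bar m$ into a plus-distribution and leaves the end-point term

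$$-\frac{4C_N}\epsilon\,\frac{B(1-2\epsilon,1-2\epsilon)}{B(1-\epsilon,1-\epsilon)}\,(\mathcal A_1+\mathcal B_1).\tag{28}$$

Integrating the weights at fixed $m$ gives

$$\begin{aligned}L:\quad U_{\rm I}&=C_F(\tfrac12-U_1)+C_N\big(\tfrac1{\bar m}-1-mU_2\big),&U_{\rm II}&=C_F(mU_1-\tfrac12)+C_N\big(\tfrac1{\bar m}+U_2\big),\\ F:\quad U_{\rm I}&=C_FU_1+C_N\big(\tfrac1{\bar m}+U_2\big),&U_{\rm II}&=-C_FU_1+C_N\big(\tfrac1{\bar m}-U_2\big),\end{aligned}\tag{29}$$

$$U_1=\frac{1+m}{2\bar m^2}+\frac{m\ln m}{\bar m^3},\qquad U_2=-\frac{\ln m}{\bar m}-6U_1.\tag{30}$$

With $e(v)=1/\bar v+\ln v/\bar v^2$, the functionals (15) at $\epsilon=0$ are

$$\begin{aligned}\Delta_L[\mathcal A_v]&=2e-2+2\bar v\ln\frac{\bar v}v,&\Delta_L[\mathcal B_v]&=2\Big(v^2e+1+v+\frac{\bar v}v\ln\bar v\Big),\\ \Delta_F[\mathcal A_v]&=-e-2+2\bar v\ln\frac{\bar v}v,&\Delta_F[\mathcal B_v]&=e(\bar v)-e(v)+\ln\frac v{\bar v}.\end{aligned}\tag{31}$$

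For the last term of (27) we also need $\Delta_F[\int dv\,\mathcal A_v]=(\frac12-2\zeta_2)\epsilon$. After a partial integration, the whole effect of that term is to replace $\Delta_F[\mathcal A_v]$ by $v\Delta_F[\mathcal B_v]-3$. With this replacement, and apart from (28),

$$\Delta[f_{\rm ex}]=4\epsilon\,Y,\qquad Y=\int_0^1\!dm\int_0^1\!dv\,\frac{U_{\rm I}\,\Delta[\mathcal A_v]+U_{\rm II}\,\Delta[\mathcal B_v]}{1-mv}.\tag{32}$$

The plus-distribution integrates to $\ln\bar v/\bar v$. For the rest we expand in $mv$. With $t_n=\zeta_2-S_2(n)$ the required moments are

$$\int_0^1dm\,m^nU_1=\frac{2n+1}4-\frac{n(n+1)}2t_n,\qquad-\int_0^1dm\,\frac{m^n\ln m}{\bar m}=t_n,\qquad\int_0^1dv\,v^ne=nt_n-1.\tag{33}$$

Summation by parts reduces the series to $\sum_{n\ge0}t_n^2=3\zeta_3$, $\sum_{n\ge1}S_1(n)t_n/n=\frac74\zeta_4$, $\sum_{n\ge1}S_1(n)t_n/(n+1)=\frac54\zeta_4$ and simpler Euler sums. We find

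$$\begin{aligned}Y_L&=C_F\big(-\tfrac1{12}-5\zeta_2-5\zeta_3+11\zeta_4\big)+C_N\big(5+4\zeta_2+12\zeta_3-10\zeta_4\big),\\ Y_F&=C_F\big(\tfrac{13}{24}+3\zeta_2-\tfrac12\zeta_3-\tfrac{11}2\zeta_4\big)+C_N\big(-\tfrac72-18\zeta_2+6\zeta_3+33\zeta_4\big).\end{aligned}\tag{34}$$

Finally, $f_{\rm rest}$ collects the terms in which the two transverse integrals factorize. For $L$ these are the instantaneous graphs, the term omitted in (26) and the subtraction at $m=1$. All are proportional to $\mathcal B_0$, so $f_{\rm rest}=c_0\mathcal B_0$. Since $\Delta_L[\mathcal B_0]=-(2+4\zeta_2)\epsilon$, we need $c_0$ only at $\epsilon=0$.

It is fixed by the limit $x\to1$. There (17), (22) and (28) already saturate the $\ln^2\bar x$ term of $c_L^{(2)}/c_L^{(1)}$, so $c_0$ has no pole. They give $2c_0-3C_F-4C_N-\beta_0$ for the coefficient of $\ln\bar x$. Comparison with (18) yields

$$c_0=2C_F+(6-4\zeta_2)C_N.\tag{35}$$

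For $F$ the instantaneous graphs vanish on angular averaging, as do those containing the gluon field in $J_-$. Only the graph in which the commutator turns $u\bar d$ into a single $\bar d$ survives. It is the product of the form factor $-2C_F$ of $J_-$ and the evanescent interference $-2\epsilon r$. Thus $f_{\rm rest}=4\epsilon C_Fr$, with $\Delta_F[r]=3$.

We now insert everything into (16). The terms of order $\epsilon^0$ add up to $21\beta_0b$, as (12) requires. The coefficients of $\epsilon b$, summed over $L$ and $F$, are:

| Origin | $C_F$ | $C_N$ | $\beta_0$ |
|---|---|---|---|
| Pole term of (17) | $238-208\zeta_2-192\zeta_3$ | $0$ | $50-12\zeta_2$ |
| Finite term of (17) | $17+24\zeta_2+48\zeta_3$ | $\frac{92}3-32\zeta_2-128\zeta_3-88\zeta_4$ | $13-12\zeta_2$ |
| $-R^{(1)}\hat T^{(1)}$ | $-102+72\zeta_3$ | $0$ | $0$ |
| $\mathcal A_1,\mathcal B_1$ in (22), (28) | $-191+224\zeta_2+72\zeta_3$ | $-50+80\zeta_2$ | $93$ |
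| $8(Y_L+Y_F)$ | $\frac{11}3-16\zeta_2-44\zeta_3+44\zeta_4$ | $12-112\zeta_2+144\zeta_3+184\zeta_4$ | $0$ |
| $f_{\rm rest}$ | $16-16\zeta_2$ | $-24-32\zeta_2+80\zeta_4$ | $0$ |

Adding the rows and using (11) and (12) we obtain

$$\frac{h_2}{C_F}=\Big(-\frac{199}3+8\zeta_2-44\zeta_3+44\zeta_4\Big)C_F+\Big(-\frac{94}3-96\zeta_2+16\zeta_3+176\zeta_4\Big)C_N+\Big(\frac{163}2-6\zeta_2\Big)\beta_0.\tag{36}$$

The product $RG$ in (9) is known from the three-loop results [15,21] and was written in the following form in [13]. The last term comes from continuing the Adler function to timelike momenta.

$$\begin{aligned}RG&=1-(\beta_0a+\beta_1a^2)(K_1a+K_2a^2)-6\zeta_2\beta_0^2C_Fa^3,\\ K_1/C_F&=12\zeta_3-\tfrac{21}2,\\ K_2/C_F&=\big(\tfrac{209}6+168\zeta_3-240\zeta_5\big)C_F+\big(\tfrac{94}3-32\zeta_3\big)C_N+\big(76\zeta_3-\tfrac{163}2\big)\beta_0.\end{aligned}\tag{37}$$

The second order term of (9) is $-\beta_0(K_1+h_1)$, in agreement with (4). The third order term is $-\beta_1(K_1+h_1)-\beta_0(K_2+h_2+3C_Fh_1)-6\zeta_2\beta_0^2C_F$, which equals

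$$\boxed{\begin{aligned}c_{A,q}^{(3)}={}&-12\zeta_3\,\beta_1C_F-76\zeta_3\,\beta_0^2C_F\\&+\beta_0C_F^2\,\big[88\zeta_2-108\zeta_3-220\zeta_4+240\zeta_5\big]\\&+\beta_0C_AC_F\,\big[-48\zeta_2-8\zeta_3+88\zeta_4\big].\end{aligned}}\tag{38}$$

We still have to consider graphs in which one current sits on a quark loop of its own. If this is the axial current, they cancel in the sum over a family, as in [5]. If it is a vector current, they carry the colour factor $d_{abc}d_{abc}$ and first appear at order $a^3$. Being of lowest order, this part of the three-current correlator is conformally invariant. It is then a multiple of the one-loop triangle [22], and the multiple vanishes by the Adler–Bardeen theorem [23]. So (38) receives no $d_{abc}d_{abc}$ term.

To our knowledge there is no direct three-loop calculation to compare with, but the result passes several checks.

1. The cancellation of the $C_F$ and $C_N$ terms of order $\epsilon^0$ in (16) holds for $L$ and $F$ separately.
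2. For $F$ nothing was fitted at large $x$. Equations (22) and (27) predict $-C_F+(8\zeta_2-24)C_N-\beta_0$ for the coefficient of $\ln\bar z$ relative to the first order term, in agreement with eq. (16) of [5].
3. The independently computed weights (29) obey the crossing relation $U_{\rm II}(m)=-m^{-k}U_{\rm I}(1/m)$.
4. The $\beta_0^2$ term follows independently from the massive gluon functions of [24]. For gluon mass squared $wQ^2$, the first moment of $\mathcal F_T+\mathcal F_L-\mathcal F_A$ is $\frac32(1-w^2)+3w^2\ln w-w(2+w)\ln^2w$. This gives $(\frac{302}3-6\zeta_2)\beta_0^2C_Fa^3$ in $R-S$, and hence $-76\zeta_3\beta_0^2C_Fa^3$ in $S$.
5. The rational numbers $\frac{199}3$, $\frac{94}3$ and $\frac{163}2$ in (36) cancel against the three-loop input in $K_2+3C_Fh_1$. Nothing in our calculation imposes this.

The last point confirms one half of the conjecture in [5]. The $n_f^2$ term and the $\zeta_5$ term proportional to $\beta_0C_F^2$ were also guessed correctly. The remaining terms were not, and $\zeta_2$ and $\zeta_4$ were not anticipated.

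For $SU(3)$ we have $c_{A,q}^{(3)}=-15904.8+1981.91\,n_f-54.137\,n_f^2$. For five flavours

$$\begin{aligned}S&=1-9.216\Big(\frac{\alpha_s}\pi\Big)^2-114.8\Big(\frac{\alpha_s}\pi\Big)^3,\\ \frac SR&=1-\frac{\alpha_s}\pi-9.625\Big(\frac{\alpha_s}\pi\Big)^2-91.0\Big(\frac{\alpha_s}\pi\Big)^3,\end{aligned}\tag{39}$$

where the non-singlet $R$ is used. The conjecture gives $-144.5$ instead of $-114.8$, even without its $d_{abc}d_{abc}$ term. At $\alpha_s(M_Z^2)=0.118$ we find $S=1-0.0130-0.0061$.

To summarize, we have determined the flavour asymmetry sum rule, and with it the parity-odd part of the massless charge correlator, through order $\alpha_s^3$. At the $Z$ peak the new term is almost half as large as the second order one. For the inclusive hadronic charge flux it remains well below the hadronization corrections estimated in [3]. The $z$-dependence of $\mathbb C_{A,q}^{\rm NS}$ at this order has not been calculated here.
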